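\documentclass[aps,pre,preprint,notitlepage,amsmath,amssymb]{revtex4-2}
\usepackage{bm}
\usepackage{amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\ha}{\hat\alpha}
\newcommand{\hg}{\hat\gamma}
\newcommand{\uz}{u_{\mathrm z}}
\newcommand{\um}{u_{\mathrm m}}

\begin{document}

\title{Stability and re-entrant retrieval in associative memory with
block-correlated patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A network of nonmonotonic neurons that stores correlated patterns can recall a
pattern at intermediate loading and fail at both lower and higher loading.
This re-entrance was found by numerically solving a finite-time dynamical
mean-field theory (DMFT).  We develop a long-time theory of the same model.
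For any loading and any distribution of blocks of $s$ patterns, we reduce the
linear stability of a stationary DMFT solution to one inequality and one
determinant of order $s+2$.  For hierarchically correlated triples and a
piecewise-linear transfer of high gain, we then determine the dynamics of the
finite network rigorously at all times.  The network converges exponentially
to a fixed point, at a rate independent of its size.  This fixed point is the
symmetric mixed state below an explicit loading and the target pattern in an
interval above it.  The transition is caused by a self-inhibition proportional
to the loading, which remains when the negative susceptibility screens the
cross-talk noise.  A bound derived from the DMFT equations shows that a weak
cue fails again at high loading, for every observation time.
\end{abstract}

\maketitle

\section{Introduction}

A recurrent network with Hebbian couplings can complete a stored pattern from a
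partial cue \cite{Hopfield}.  It also has mixed states, which overlap with
several patterns at once.  For independent patterns, these states disappear at
a lower loading than the memories do \cite{AGS}.  When the patterns form
correlated clusters, the symmetric mixture of a cluster competes directly with
its members \cite{Toya}.

Nonmonotonic transfer functions change this competition.  Morita found
numerically that they raise the capacity and remove most spurious states
\cite{Morita}, and Ref.~\cite{YMA} explained both effects through the
equilibria of a piecewise-linear model.  The self-consistent signal-to-noise
analysis (SCSNA) shows that the cross-talk noise can vanish in such networks,
leaving a negative self-feedback \cite{SF}.  The usual energy function is not
available, however, so convergence from a given cue is not guaranteed.
Dynamical mean-field theory (DMFT) describes the trajectory over a finite time
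\cite{KM}.

Callegaris and Kabashima \cite{CK} derived the DMFT for independent blocks of
correlated patterns.  Their numerical solution shows re-entrant retrieval.
The same cue leads to a mixed state at low loading, to the target at
intermediate loading, and to failure at high loading.  Two problems remain.
The theory reaches the stationary equations only by assuming convergence, and
it gives no stability criterion.  Ref.~\cite{CK} proposes such a criterion as
the next step toward understanding the basins.  In addition, the re-entrance
and the position of its boundaries are known only numerically.

We address both problems.  First, we linearize the DMFT around a stationary
solution and obtain closed stability equations at arbitrary loading.  Related
calculations exist for ecological models \cite{OD,Baron} and for asymmetric
random networks with low-rank structure \cite{MO,Schuessler}.  Here the
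overlaps, the noise covariance and the retarded self-feedback all respond to a
perturbation, and all three must be retained.

Second, we prove that increasing the loading restores retrieval in a high-gain
regime.  The proof concerns the finite network at extensive loading, holds for
all times, and does not use DMFT.  It gives the lower boundary and the delay
before retrieval in closed form.  It also establishes convergence to a fixed
point and identifies the mechanism of the transition.  All results are
analytical.

Section~\ref{sec:model} defines the model and recalls its DMFT.
Section~\ref{sec:stability} derives the stability equations.
Section~\ref{sec:results} presents the results on mixed states and re-entrance,
and Sec.~\ref{sec:summary} discusses their scope.  The proofs are in
Appendices~\ref{app:low} and \ref{app:high}.

\section{Block-correlated associative memory}
\label{sec:model}

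We use the model of Ref.~\cite{CK}.  A network of $N$ neurons stores
$p=\alpha N$ blocks of $s$ binary patterns.  The vectors
$\bm\xi_i^\mu\in\{-1,1\}^s$ are independent and identically distributed over
sites $i$ and blocks $\mu$.  They have zero mean and covariance $B$, with
eigenvalues $\lambda_1,\ldots,\lambda_s$.  The couplings and the dynamics are
\begin{equation}
 J_{ij}=\frac{1-\delta_{ij}}{N}\sum_{\mu=1}^{p}
 \bm\xi_i^\mu\cdot\bm\xi_j^\mu,\qquad
 a_i(t+1)=(1-\gamma)a_i(t)+\gamma\sum_jJ_{ij}x_j(t).
 \label{eq:dynamics}
\end{equation}
The output is $x_i(t)=f[a_i(t)]$ for $t\geq1$.  Initially $a_i(0)=0$ and
$x_i(0)=s_i^0$.  The cue $\bm s^0$ is a copy of the target $\xi^{1,1}$ in which
each bit is reversed independently with probability $(1-M^0)/2$.  The output
and readout overlaps with the first, condensed block are
\begin{equation}
 m_\nu(t)=\frac1N\sum_i\xi_i^{1,\nu}x_i(t),\qquad
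 M_\nu(t)=\frac1N\sum_i\xi_i^{1,\nu}\operatorname{sign}a_i(t).
\end{equation}

In the hierarchical ensemble \cite{Toya}, each entry of a block agrees with a
random ancestor bit with probability $(1+b)/2$, independently given that bit.
We take $0<b<1$.  The covariance has the simple eigenvalue
$\lambda_+=1+(s-1)b^2$ and the $(s-1)$-fold eigenvalue $\lambda_-=1-b^2$.
Following Ref.~\cite{CK}, the target is retrieved at time $t$ if
\begin{equation}
 M_1(t)-\max_{\nu>1}M_\nu(t)\geq\frac{1-b^2}{2}.
 \label{eq:criterion}
\end{equation}

For $N\to\infty$ at fixed time, Ref.~\cite{CK} gives the effective process
\begin{equation}
 a(t+1)=(1-\gamma)a(t)+\gamma\Big[\bm\xi\cdot\bm m(t)+\phi(t)+\theta(t)
 +\sum_{t'<t}\Lambda(t,t')x(t')\Big].
 \label{eq:dmft}
\end{equation}
Here $\theta$ is a probe field, and $\phi$ is a centered Gaussian process with
covariance $C$, independent of $\bm\xi$ and $s^0$.  The averages
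$\bm m(t)=\E[\bm\xi x(t)]$, $Q(t,t')=\E[x(t)x(t')]$ and
$G(t,t')=\partial\E[x(t)]/\partial\theta(t')$ determine the kernels through
\begin{equation}
 C=\alpha\sum_k\lambda_k^2R_kQR_k^\T,\qquad
 \Lambda=\alpha\sum_k\lambda_k(R_k-I),\qquad
 R_k=(I-\lambda_kG)^{-1}.
 \label{eq:kernels}
\end{equation}

\section{Stability in dynamical mean-field theory}
\label{sec:stability}

We linearize Eqs.~\eqref{eq:dmft} and \eqref{eq:kernels} for a smooth transfer
function and an arbitrary block distribution.  The derivation has the same
status as the stationary reduction in Ref.~\cite{CK}.  It takes the DMFT as
given and assumes that derivatives, averages and time sums can be exchanged.

\subsection{Stationary solutions}

At a stationary solution, the noise is static and the output is $x=g(y)$, where
\begin{equation}
 y=\bm\xi\cdot\bm m+\phi,\qquad g(y)=f[y+\Lambda g(y)].
\end{equation}
We assume that $g$ is single-valued.  With primes denoting derivatives with
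respect to $y$, the SCSNA equations are $\bm m=\E[\bm\xi g]$, $U=\E[g']$ and
$q=\E[g^2]$, together with
\begin{equation}
 \E[\phi^2]=\alpha q\sum_k\frac{\lambda_k^2}{(1-\lambda_kU)^2},\qquad
 \Lambda=\alpha\sum_k\frac{\lambda_k^2U}{1-\lambda_kU}.
 \label{eq:scsna}
\end{equation}

The response kernels depend only on the lag $\tau$.  We assume that the
single-neuron responses and the resolvents $R_k$ are absolutely summable in
$\tau$, and we write $G(z)=\sum_\tau G(\tau)z^{-\tau}$, and likewise for the
other kernels, for $|z|\geq1$.  By Eq.~\eqref{eq:dmft}, a probe $\theta z^t$
changes the output by $\chi\theta z^t$, where
\begin{equation}
 \chi(z,y)=\frac{D(y)}{1+(z-1)/\gamma-\Lambda(z)D(y)},\qquad
 D(y)=f'[y+\Lambda g(y)].
 \label{eq:chi}
\end{equation}
The relations $G(z)=\E[\chi]$, $R_k(z)=[1-\lambda_kG(z)]^{-1}$ and
$\Lambda(z)=\alpha\sum_k\lambda_k[R_k(z)-1]$ close this equation separately at
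each $z$.  At $z=1$, we have $\chi=g'$ and $G(1)=U$.

\subsection{Collective modes}

Consider a perturbation proportional to $z^t$.  Since the unperturbed outputs
are static, the first-order change of $Q$ is a sum of two one-time functions.
The change of $G$ acts only on static quantities, so only its row sum enters.
The mode therefore has $s+2$ amplitudes,
\begin{equation}
 \delta\bm m(t)=z^t\delta\bm m,\quad
 \sum_{t'}\delta G(t,t')=z^t\delta U,\quad
 \delta Q(t,t')=(z^t+z^{t'})\delta q.
\end{equation}

The resolvent changes by $\lambda_kR_k\,\delta G\,R_k$, whose row sum is
$z^t\lambda_kR_k(z)R_k(1)\delta U$.  Equation~\eqref{eq:kernels} then gives
\begin{align}
 \sum_{t'}\delta\Lambda(t,t')&=z^t\delta\Lambda,&
 \delta\Lambda&=A_1\delta U,\nonumber\\
 \delta C(t,t')&=(z^t+z^{t'})\delta c,&
 \delta c&=A_2\delta U+A_1\delta q,
 \label{eq:dkernels}
\end{align}
with
\begin{equation}
 A_1=\alpha\sum_k\lambda_k^2R_k(z)R_k(1),\qquad
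 A_2=\alpha q\sum_k\lambda_k^3R_k(z)R_k(1)^2.
\end{equation}

At fixed noise, the changes of the signal and self-feedback shift the output by
$z^t\chi\,(\bm\xi\cdot\delta\bm m+g\,\delta\Lambda)$.  The change of the noise
covariance acts on the average of an observable $\mathcal O$ through Price's
identity \cite{Price},
\begin{equation}
 \frac12\sum_{t,t'}\delta C(t,t')\,
 \E\!\left[\frac{\partial^2\mathcal O}{\partial\phi(t)\partial\phi(t')}\right]
 =\delta c\;\E\!\left[\partial_y\sum_tz^t
 \frac{\partial\mathcal O}{\partial\phi(t)}\right].
 \label{eq:price}
\end{equation}
Here we used that $\sum_{t'}\partial/\partial\phi(t')$ is the derivative
$\partial_y$ with respect to a static field.

We apply these two rules to $\bm\xi x(t)$, to $\partial_yx(t)$, whose average
is the row sum of $G$, and to $x(t)x(t')$.  The result is
\begin{equation}
 \begin{pmatrix}\delta\bm m\\ \delta U\\ \delta q\end{pmatrix}
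 =\mathcal H(z)
 \begin{pmatrix}\delta\bm m\\ \delta c\\ \delta\Lambda\end{pmatrix},\qquad
 \mathcal H(z)=\E\begin{pmatrix}
 \bm\xi\bm\xi^\T\chi&\bm\xi\chi'&\bm\xi g\chi\\
 \bm\xi^\T\chi'&\chi''&(g\chi)'\\
 \bm\xi^\T g\chi&(g\chi)'&g^2\chi\end{pmatrix}.
\end{equation}
Combining this with Eq.~\eqref{eq:dkernels}, a collective mode exists when
\begin{equation}
 \boxed{\Delta(z)\equiv\det\left[I_{s+2}-\mathcal H(z)
 \begin{pmatrix}I_s&0&0\\0&A_2&A_1\\0&A_1&0\end{pmatrix}\right]=0.}
 \label{eq:det}
\end{equation}

At $z=1$, we have $\partial g/\partial\Lambda=gg'$, while $2\delta q$ and
$2\delta c$ are the changes of $q$ and $\E[\phi^2]$.  Thus $\Delta(1)$ is the
Jacobian determinant of the SCSNA equations.  Moreover, $\Delta(z)\to1$ as
$z\to\infty$.  Every SCSNA solution with a negative Jacobian determinant
therefore has a real root $z>1$ and is dynamically unstable.  Complex roots
describe oscillatory instabilities, which the static equations cannot detect.

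\subsection{Microscopic modes}

A perturbation that is uncorrelated with the stationary state changes the
averages only at second order, so it does not appear in Eq.~\eqref{eq:det}.
To detect it, apply the probe $\operatorname{Re}(\theta z^t)$, where $\theta$
is a small independent complex Gaussian variable of zero mean.  The response
$\operatorname{Re}(\delta x\,z^t)$ adds to $Q$ a term proportional to
$\E|\delta x|^2\operatorname{Re}(z^t\bar z^{t'})$.  By Eq.~\eqref{eq:kernels},
the noise acquires an independent component of amplitude $\delta\phi$, with
\begin{equation}
 \E|\delta\phi|^2=\alpha\sum_k\lambda_k^2|R_k(z)|^2\,\E|\delta x|^2.
\end{equation}
Since $\delta x=\chi(\theta+\delta\phi)$, we obtain
$\E|\delta x|^2=\E|\chi|^2\,\E|\theta|^2/[1-K(z)]$.  The response is finite when
\begin{equation}
 \boxed{K(z)\equiv\alpha\sum_k
 \frac{\lambda_k^2}{|1-\lambda_kG(z)|^2}\;\E|\chi(z,y)|^2<1.}
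 \label{eq:bulk}
\end{equation}
At $z=1$, this is a condition of de Almeida--Thouless type \cite{AT}.

A stationary solution is thus linearly stable when $K(z)<1$ and
$\Delta(z)\neq0$ throughout $|z|\geq1$.  A stationary DMFT saddle with one
unstable direction satisfies Eq.~\eqref{eq:bulk} and has exactly one root
outside the unit circle.  Both tests require only static averages, so no
trajectory needs to be integrated.

\section{Results}
\label{sec:results}

We now restrict attention to the hierarchical ensemble.

\subsection{Instability of symmetric mixed states}

In a symmetric mixed state, $y$ depends on the block only through
$\sum_\nu\xi_\nu$.  By exchangeability, perturbations with
$\sum_\nu\delta m_\nu=0$ decouple from $\delta U$ and $\delta q$.  On this
subspace, $\E[\bm\xi\bm\xi^\T\chi]$ acts as the scalar
$\E[(\xi_1-\xi_2)^2\chi]/2$.  The determinant factorizes, and the $s-1$ modes
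that single out one pattern obey
\begin{equation}
 (1-b^2)\,\E[\chi(z,y)\mid\xi_1\neq\xi_2]=1.
 \label{eq:discrimination}
\end{equation}
The mixed state is unstable whenever $(1-b^2)\E[g'\mid\xi_1\neq\xi_2]>1$.

Suppose that $\Lambda<0$, that $f'\leq L$ with $L>0$, and that
$1-\Lambda f'>0$.  Then $g'\leq(L^{-1}+|\Lambda|)^{-1}$, so this instability
requires
\begin{equation}
 1-b^2>L^{-1}+|\Lambda|.
 \label{eq:necessary}
\end{equation}
Strong correlation can therefore protect the mixed state at finite gain.

\subsection{Lower retrieval boundary at high gain}

We take $s=3$, as in the numerical study of Ref.~\cite{CK}, and a
piecewise-linear version of Morita's transfer function:
\begin{equation}
 f(a)=F(a/h),\qquad F(-u)=-F(u),\qquad
 F(u)=\begin{cases}
 u/w,&0\leq u\leq w,\\
 1,&w\leq u\leq1,\\
 1-\ell(u-1),&1\leq u\leq1+2/\ell,\\
 -1,&u\geq1+2/\ell.\end{cases}
 \label{eq:transfer}
\end{equation}
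We call the first three pieces the ramp, the plateau and the descending branch.
High gain means small $h$.  With $r=(1-b^2)/(1+3b^2)$, we assume
\begin{equation}
 w<\tfrac13,\qquad \ell\geq1,\qquad \ell w>r,\qquad \ell(1-3w)<2.
 \label{eq:shape}
\end{equation}
For example, $w=0.3$ and $\ell=4$ satisfy these conditions for every $b$.
We scale the time step and the loading as $\gamma=\hg h$ and $3\alpha=\ha h$,
and define
\begin{equation}
 \boxed{\ha_{\mathrm L}=\frac{\ell(1-3w)+1+r}{\ell(3+r)}.}
 \label{eq:lower}
\end{equation}
The last condition in Eq.~\eqref{eq:shape} is equivalent to
$\ha_{\mathrm L}<1/\ell$.

\begin{theorem}
\label{thm:low}
Assume Eq.~\eqref{eq:shape} and fix $\ha_1\in(\ha_{\mathrm L},1/\ell)$.  There
is $\hg_0>0$ with the following property.  Let $0<\hg\leq\hg_0$,
$0<M^0\leq1$ and $0<\ha\leq\ha_1$, with $\ha\neq\ha_{\mathrm L}$.  Set
$\tau_*=\infty$ if $\ha<\ha_{\mathrm L}$, and otherwise
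\begin{equation}
 \tau_*=\ln\frac{\ha-2d/(3+r)}{\ha-\ha_{\mathrm L}},
 \label{eq:delay}
\end{equation}
where $d\in(0,1/3)$ is a constant that depends on $M^0,\hg,b,w,\ell$ but not
on $\ha$.  For every $\tau_0>0$ and every sufficiently small $h$, the following
statements hold simultaneously, with probability tending to one as
$N\to\infty$.
\begin{enumerate}
\item[(i)] For all $t$ with $\tau_0\leq\gamma t\leq\tau_*-\tau_0$, the readout
is the symmetric mixed state: $M_\nu(t)=(1+b^2)/2+o(h)$ for $\nu=1,2,3$.
\item[(ii)] For all $t$ with $\gamma t\geq\tau_*+\tau_0$, the readout is the
target: $M_1(t)=1-o(h)$ and $M_\nu(t)=b^2+o(h)$ for $\nu=2,3$.
\item[(iii)] The network converges to a fixed point $\bm a^*$, and
$N^{-1}\sum_i[a_i(t)-a_i^*]^2\leq Ce^{-c\gamma t}$.
\end{enumerate}
The constants $C,c>0$ and the error terms do not depend on $N$ or $t$.
\end{theorem}

The proof is in Appendix~\ref{app:low}.  A cue that remains trapped forever for
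$\alpha<h\ha_{\mathrm L}/3$ is thus completed to the target for
$h\ha_{\mathrm L}/3<\alpha<h/(3\ell)$, to leading order in $h$.  The retrieving
trajectory first visits the mixed state, and its delay there diverges
logarithmically at the boundary.  This is the sequence observed in
Ref.~\cite{CK}.  Because the rate in (iii) is independent of $N$, the limits of
large size and long time can be exchanged for $\bm m$ and $Q$.  The convergence
of the outputs, assumed in Ref.~\cite{CK}, holds in this regime.

\subsection{Self-inhibition as the cause of re-entrance}

Equation~\eqref{eq:lower} has a simple interpretation.  Neurons on the
descending branch make $U$ negative and of order $1/h$.  By
Eq.~\eqref{eq:scsna}, the noise amplitude is then of order $h^{3/2}$, whereas
$\Lambda\simeq-3\alpha$ is of order $h$.  The reaction of the other blocks no
longer compensates for the removal of the diagonal of $J$.  The loading
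therefore acts as a self-inhibition of strength $3\alpha$.

In the mixed state, neurons at which the three patterns agree receive the
signal $3m$ and lie on the descending branch.  The other neurons receive $m$
and lie on the plateau.  Since $m=O(h)$, the two groups must contribute
oppositely to the overlap.  This fixes the output of the first group at $-r$
and its potential at $h\um$, where $\um=1+(1+r)/\ell$.  Hence
$3m+3\alpha r=h\um$, and the potential of the second group is
\begin{equation}
 m-3\alpha=hy_\infty,\qquad y_\infty=\frac{\um-\ha(3+r)}{3}.
 \label{eq:weak}
\end{equation}
It reaches the ramp, $y_\infty=w$, at $\ha=\ha_{\mathrm L}$.  There $g'$ becomes
of order $1/h$, and the mode of Eq.~\eqref{eq:discrimination} grows.  The
neurons at which the target is outvoted arrive first and reverse their sign.
In the target state, all outputs are close to zero, so the self-inhibition does
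not displace it.

Two extensions follow from the same proof.  First, a uniform self-coupling
$J_{ii}<3\alpha$ only replaces $\ha$ by $(3\alpha-J_{ii})/h$.  Restoring enough
of the diagonal therefore returns a retrieving network to the mixed state, with
the same patterns and the same cue.  Second, the uncondensed blocks may be any
independent zero-mean binary blocks of bounded size whose covariance
eigenvalues are bounded away from zero.  This includes hierarchies with several
levels.  To leading order, the boundary depends on those patterns only through
their number.

The transfer function of Ref.~\cite{CK} has the same extreme slopes and central
descent as Eq.~\eqref{eq:transfer} with
$(h,w,\ell)\simeq(0.37,0.11,2.06)$.  This $h$ is not small, so a comparison is
only indicative.  At $b=0.8$, Eq.~\eqref{eq:lower} gives
$\alpha\simeq0.048$, just below the loading $0.05$ at which a long delay was
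reported.  The formula gives nearly the same value at $b=0.9$, where no
retrieval was found.  In that case the finite-gain condition
\eqref{eq:necessary} is marginal: both sides equal $0.19$ for $L=25$ and
$|\Lambda|=0.15$.

\subsection{Loss of retrieval at high loading}

To complete the re-entrant sequence, we need failure at high loading for
arbitrarily long observation times.  The following auxiliary bound is a
statement about the DMFT equations.  Its proof, in Appendix~\ref{app:high},
uses the Gaussian-channel viewpoint developed for first-order estimation
methods \cite{CMW,DLM}.

\begin{proposition}
\label{prop:high}
Let $(s-1)\alpha>1$.  For any bounded transfer function, any $\gamma$, any
$t\geq1$ and any $\nu>1$, the solution of Eqs.~\eqref{eq:dmft} and
\eqref{eq:kernels} satisfies
\begin{equation}
 \frac{M_1(t)-M_\nu(t)}{1-b^2}\leq M^0+(1-M^0)\operatorname{erf}
 \frac{1}{\sqrt{(1-b^2)[(s-1)\alpha-1]}}.
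 \label{eq:upper}
\end{equation}
\end{proposition}

For $M^0<1/2$, the criterion \eqref{eq:criterion} therefore fails at every time
once $\alpha$ exceeds a finite value.  Together with Theorem~\ref{thm:low},
this gives the sequence of mixed state, retrieval and failure for one cue and
one transfer function, at every correlation $0<b<1$.

\section{Summary and discussion}
\label{sec:summary}

We extended the finite-time theory of block-correlated associative memory to
long times.  Equations~\eqref{eq:det} and \eqref{eq:bulk} determine the linear
stability of stationary DMFT solutions at any loading.  They combine the
responses of the overlaps, the noise and the self-feedback in a problem of
order $s+2$.  For symmetric mixed states, the selection of one pattern reduces
to the scalar equation \eqref{eq:discrimination}.

At high gain, we proved that additional memories can restore retrieval in the
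finite network.  The negative susceptibility screens their cross-talk and
leaves a self-inhibition, which drives the network out of the mixed state at
the loading in Eq.~\eqref{eq:lower}.  On both sides of this boundary, the
dynamics converges exponentially.

These results have limits.  Theorem~\ref{thm:low} is asymptotic in $h$ and does
not cover the parameter values simulated in Ref.~\cite{CK}.  Its boundary is
the point at which the mixed state loses stability, and is independent of
$M^0$ to leading order.  At the finite gain of Ref.~\cite{CK}, the cue changes
basin while both attractors still exist.  The value $\ha=1/\ell$ is the end of
the interval that we control, and we do not claim that it is the upper
retrieval boundary.  Proposition~\ref{prop:high} relies on DMFT and is not
sharp.

A natural next step is to evaluate Eq.~\eqref{eq:det} on the asymmetric SCSNA
solutions at finite gain.  This would test whether the saddles found in
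simulated networks are stationary DMFT solutions.  The dynamics on the upper
boundary also remains open.

\appendix

\section{All-time dynamics at high gain}
\label{app:low}

We prove Theorem~\ref{thm:low}.  We first show that the cross-talk stays small
for all times, and then follow the mean potentials of four classes of neurons.

The symbols $O$ and $o$ refer to $h\to0$, uniformly in $N$ and $t$.  The positive
constants $C$ and $c$ do not depend on $h$, $N$ or $t$.  We write $\ha$ for
$3p/(Nh)$, since all estimates are locally uniform in this parameter.  Vectors
indexed by sites have the norm $\|x\|^2=N^{-1}\sum_ix_i^2$, and vectors indexed
by patterns have the Euclidean norm $|\cdot|$.  The symbol $1_S$ denotes the
indicator of a set of sites, or the corresponding diagonal matrix.  We put
$\uz=1+1/\ell$, so that $F(\uz)=0$ and $\um=\uz+r/\ell$.

\subsection{Decomposition of the potentials}

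Since $f$ is odd, we may multiply the potential, the cue and all pattern
entries at site $i$ by $\operatorname{sign}\sum_\nu\xi_i^{1,\nu}$.  The
condensed block then takes four values.  Class $0$ has $\bm e_0=(1,1,1)$.  For
$k=1,2,3$, class $k$ has the vector $\bm e_k$ obtained by reversing entry $k$.
The class probabilities are $P_0=(1+3b^2)/4$ and $P_k=rP_0=\lambda_-/4$, and
\begin{equation}
 \bm e_0=\bm e_1+\bm e_2+\bm e_3,\qquad
 \sum_{k=0}^3P_k\bm e_k\bm e_k^\T=B.
\end{equation}
The mixed state has the class signs $(+,+,+,+)$, and the target has
$(+,-,+,+)$.

Let $\Xi$ be the $3p\times N$ pattern matrix, and let $\Xi_\perp$ contain its
uncondensed rows.  Equation~\eqref{eq:dynamics} is equivalent to
$a/h=\Xi^\T\rho-\ha v$, where $\rho(0)=0$, $v(0)=0$ and
\begin{equation}
 \rho(t+1)=(1-\gamma)\rho+\frac{\hg}{N}\Xi x,\qquad
 v(t+1)=(1-\gamma)v+\gamma x.
 \label{eq:rhov}
\end{equation}
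Here and below, quantities without a time argument are evaluated at $t$.
Split $\rho$ into its condensed and uncondensed parts $\rho_\parallel$ and
$\rho_\perp$.  A bar denotes a class average, and $\tilde v$ is $v$ minus its
class averages.  For a site $i$ in class $k$,
\begin{equation}
 a_i/h=y_k+n_i,\qquad y_k=\bm e_k\cdot\rho_\parallel-\ha\bar v_k,\qquad
 n=\Xi_\perp^\T\rho_\perp-\ha\tilde v.
\end{equation}
With the empirical class frequencies $\hat P_l$, the class fields obey exactly
\begin{equation}
 y_k(t+1)=(1-\gamma)y_k+\hg\sum_l\hat P_l(\bm e_k\cdot\bm e_l)\bar x_l
 -\gamma\ha\bar x_k.
 \label{eq:class}
\end{equation}

\subsection{Estimates for the stored patterns}

Given the condensed block, the columns of $\Xi_\perp$ are independent and
centered, with dimension less than $hN$ and covariance $B_\perp=I\otimes B$.
They are uniformly sub-Gaussian by Hoeffding's lemma.  We use the following
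bound \cite[Theorem 5.39 and Remark 5.40]{Vershynin}.  For $n_0$ independent
sub-Gaussian vectors in dimension $d_0$ with a common covariance, the sample
covariance differs from that covariance by at most
$\max(\epsilon,\epsilon^2)$ in operator norm.  Here
$\epsilon=C\sqrt{d_0/n_0}+\varkappa/\sqrt{n_0}$, and the probability is at
least $1-2e^{-c\varkappa^2}$.

With probability tending to one at fixed $h$, the following estimates hold.
\begin{enumerate}
\item[(a)] The frequencies $\hat P_k$ and the class averages of $\bm s^0$ are
within $h^2$ of their means.
\item[(b)] $|\Xi_\perp1_k|/N$ and $|\Xi_\perp\bm s^0|/N$ are $O(\sqrt h)$.
\item[(c)] $\Xi_\perp1_k\Xi_\perp^\T/N=P_kB_\perp+O(\sqrt h)$ in operator norm.
\item[(d)] $\Xi_\perp1_S\Xi_\perp^\T/N=O(\sqrt h\ln h^{-1})$ in operator norm,
simultaneously for all sets with $|S|\leq\sqrt hN$.  We call such sets small.
\end{enumerate}
Estimate (a) is the law of large numbers.  In (b), each squared norm is a sum
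of $p-1$ independent terms with mean at most $3/N$ and variance $O(N^{-2})$,
so Chebyshev's inequality applies.  Estimate (c) is the quoted bound with
$\varkappa^2=hN$.  For (d), take $n_0=\lfloor\sqrt hN\rfloor$ and
$\varkappa^2=Cn_0\ln h^{-1}$, and sum over the at most $(eN/n_0)^{n_0}$ sets of
this size.  Uniform bounds of this kind go back to work on the monotonic
Hopfield model \cite{KP,BG}.  The remaining argument is deterministic and uses
only (a)--(d).

\subsection{Screening of the cross-talk}

All secant slopes of $F$ lie in $[-\ell,1/w]$.  Let $D$ be a diagonal matrix
with entries in this interval, let $\Theta$ be $\Xi$ or $\Xi_\perp$, and put
$H=\Theta D\Theta^\T/N$.  Differences of solutions of Eq.~\eqref{eq:rhov}
evolve by the linear map
\begin{equation}
 \rho\mapsto(1-\gamma)\rho+\frac{\hg}{N}\Theta D(\Theta^\T\rho-\ha v),\qquad
 v\mapsto(1-\gamma)v+\gamma D(\Theta^\T\rho-\ha v).
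 \label{eq:linear}
\end{equation}
Write it as $W\mapsto\mathcal TW$ in the variables
$W=(X,Y)=(\sqrt h\,\rho,\sqrt{\ha}\,v)$, with $\|W\|^2=|X|^2+\|Y\|^2$.
Let $c_0=\min(1/2,1-\ha_1\ell)$.

\begin{lemma}
\label{lem:dissipation}
Suppose that $H\preceq(h/2)I$.  If $\hg$ is below a constant depending only on
$b,w,\ell,\ha_1$, then
\begin{equation}
 \|\mathcal TW\|^2\leq\|W\|^2-\langle W,\mathcal MW\rangle,\qquad
 \mathcal M=\begin{pmatrix}\gamma I-\hg H&0\\0&\gamma(I+\ha D)\end{pmatrix}
 \succeq c_0\gamma I.
\end{equation}
\end{lemma}

\begin{proof}
We have $\mathcal T=I-\mathcal M+\mathcal S$, where
\begin{equation}
 \mathcal SW=\hg\sqrt{h\ha}\,\big(-\Theta DY/N,\;D\Theta^\T X\big).
\end{equation}
This operator is antisymmetric, so $\langle W,\mathcal SW\rangle=0$ and
\begin{equation}
 \|\mathcal TW\|^2\leq\|W\|^2-2\langle W,\mathcal MW\rangle
 +2\|\mathcal MW\|^2+2\|\mathcal SW\|^2.
\end{equation}
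By (c), $\|\mathcal M\|\leq C\hg$ and $\|\mathcal S\|^2\leq C\hg\gamma$, with
$C$ independent of $\hg$.  The last two terms are therefore at most
$(C\hg/c_0)\langle W,\mathcal MW\rangle$.
\end{proof}

For a fixed margin $\epsilon>0$, let $\mathcal G_\epsilon$ be the set of class
fields satisfying
\begin{equation}
 1+\epsilon\leq y_0\leq1+2/\ell-\epsilon,\qquad y_2,y_3\geq w+\epsilon.
\end{equation}
No condition is imposed on $y_1$.

\begin{lemma}
\label{lem:noise}
Let $t_0$ be independent of $h$, and suppose that $y(t)\in\mathcal G_\epsilon$
for $t_0\leq t<t'$.  Then, for $1\leq t\leq t'$ and uniformly in $t'$,
\begin{equation}
 \|n(t)\|=O(\sqrt h),\qquad
 \max_{S\ \mathrm{small}}\|1_Sn(t)\|=o(\sqrt h).
 \label{eq:noise}
\end{equation}
\end{lemma}

\begin{proof}
For $t\geq1$, write $x_i=F(y_k)+D_in_i$ with secant slopes $D_i$.  The pair
$(\rho_\perp,\tilde v)$ follows Eq.~\eqref{eq:linear} with $\Theta=\Xi_\perp$,
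with two changes.  The $v$ component is orthogonally projected to remove its
class averages.  The $\rho$ component receives the source
$\hg\sum_kF(y_k)\Xi_\perp1_k/N$, which is $O(\sqrt h)$ by (b).  At $t=1$, we
have $|\rho_\perp|=O(\sqrt h)$ and $\max_i|\tilde v_i|=O(h)$.  Thus
$|\rho_\perp|+\|\tilde v\|=O(\sqrt h)$ up to $t_0$.

For $t\geq t_0$, assume inductively that $\|n\|\leq h^{1/3}$.  The set
$S=\{i:|n_i|>\epsilon\}$ is then small, and
\begin{equation}
 D\preceq-\ell1_0+w^{-1}1_1+(\ell+w^{-1})1_S.
\end{equation}
Estimates (c) and (d), with the assumption $\ell w>r$, give
\begin{equation}
 H\preceq-P_0(\ell-r/w)B_\perp+o(1)I\preceq-cI.
 \label{eq:negative}
\end{equation}
Hence $\langle W,\mathcal MW\rangle\geq c\hg|X|^2+c_0\gamma\|Y\|^2$.  The
projection cannot increase the norm.  In the variable $X$, the source has norm
$O(h)$, and it is added to a vector of norm at most $|X|+C\sqrt h\|Y\|$.
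Lemma~\ref{lem:dissipation} and Young's inequality give
\begin{align}
 \|W(t+1)\|^2&\leq\|W\|^2-c\hg|X|^2-c_0\gamma\|Y\|^2
 +Ch|X|+Ch^{3/2}\|Y\|+Ch^2\nonumber\\
 &\leq(1-c\gamma)\|W\|^2+C\gamma h.
\end{align}
It follows that $\|\tilde v\|=O(\sqrt h)$ at all these times.
Equation~\eqref{eq:negative} also gives
\begin{equation}
 |\rho_\perp(t+1)|\leq(1-c\hg)|\rho_\perp|+C(\sqrt h+\|\tilde v\|),
\end{equation}
so $|\rho_\perp|=O(\sqrt h)$.  This proves the first estimate and closes the
induction.

For the second estimate, use the recursion at a single site of class $k$,
\begin{equation}
 \tilde v_i(t+1)=(1-\gamma-\gamma\ha D_i)\tilde v_i
 +\gamma D_i(\Xi_\perp^\T\rho_\perp)_i-\gamma\,(\overline{Dn})_k.
\end{equation}
The first coefficient lies between $0$ and $1-c_0\gamma$.  For any fixed small
set $S$,
\begin{equation}
 \|1_S\tilde v(t+1)\|\leq(1-c_0\gamma)\|1_S\tilde v\|
 +C\gamma\big(\|1_S\Xi_\perp^\T\rho_\perp\|+h^{1/4}\|n\|\big).
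\end{equation}
Both terms in the last parentheses are $o(\sqrt h)$, the first by (d).
Iteration proves the claim, uniformly in $S$.
\end{proof}

Lemma~\ref{lem:noise} has two consequences.  First,
$\bar x_k=F(y_k)+O(\sqrt h)$.  Second, for any fixed $\epsilon'>0$, the set
$\{i:|n_i|>\epsilon'\}$ is small, and the second estimate shows that it
contains only a fraction $o(h)$ of the sites.  In particular,
\begin{equation}
 \bar x_k=1-o(h)\quad\text{if}\quad w+\epsilon'\leq y_k\leq1-\epsilon'.
 \label{eq:plateau}
\end{equation}
This sharper estimate is needed because errors accumulate over $1/h$ steps.

\subsection{From the cue to the target}

While the class fields are bounded and Lemma~\ref{lem:noise} applies, each step
of Eq.~\eqref{eq:class} agrees, up to $O(\sqrt h)$, with the fast map
\begin{equation}
 y_k\mapsto y_k+\hg\sum_lP_l(\bm e_k\cdot\bm e_l)F(y_l).
 \label{eq:fast}
\end{equation}
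This map conserves $Z=y_0-y_1-y_2-y_3$ and preserves the relation $y_2=y_3$.
Over longer times, we use the following consequences of Eq.~\eqref{eq:class},
in which $1\leq k,l\leq3$:
\begin{align}
 y_0(t+1)&=y_0+\hg P_0[3\bar x_0+r(\bar x_1+\bar x_2+\bar x_3)]+O(h),
 \label{eq:y0}\\
 Z(t+1)&=(1-\gamma)Z+\gamma\ha(\bar x_1+\bar x_2+\bar x_3-\bar x_0),
 \label{eq:Z}\\
 (y_k-y_l)(t+1)&=(1-\gamma)(y_k-y_l)
 +(\hg\lambda_--\gamma\ha)(\bar x_k-\bar x_l)+O(h^2).
 \label{eq:diff}
\end{align}
The lemma extends one step beyond the times at which $y\in\mathcal G_\epsilon$
is assumed.  The estimates below therefore propagate by induction on $t$.

\emph{Approach to the mixed state.}
Up to $O(h)$, the first update gives $y(1)=\hg M^0(1+2b^2,2b^2-1,1,1)$.  Consider
the orbit of this point under the fast map, and put $A=y_2-y_1>0$.  Then
$y_1=(y_0-2A)/3$ and $y_2=y_3=(y_0+A)/3$, and initially $A\leq2y_0$.

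While $y_0\leq w$, all four fields lie in $[-w,w]$.  Each step multiplies $y_0$
by $1+\hg\lambda_+/w$ and $A$ by $1+\hg\lambda_-/w$.  This stage lasts at least
$c\hg^{-1}\ln\hg^{-1}$ steps.  Since $\lambda_-<\lambda_+$, the value of $A$ at
its end tends to zero as $\hg\to0$, uniformly in $M^0$.

For $w<y_0\leq1$, the field $y_0$ increases by at least $3\hg P_0$ per step.
Meanwhile $A$ does not decrease, and it grows in total by a factor bounded
independently of $\hg$.  For small $\hg$, the orbit therefore reaches
$1<y_0\leq\um$ with $A=d$, where
\begin{equation}
 0<d<\min\{1/3,\;(1-3w)/2,\;3-\um\}.
\end{equation}
This defines the constant $d$ in the theorem.  Classes $1,2,3$ are now inside
the plateau.  From then on $A$ is constant, and $y_0-\um$ is multiplied by
$1-3\hg P_0\ell$ at each step.  We choose $t_0$, independent of $h$, at which
the orbit is close to its limit.  The actual fields $y(t_0)$ differ from this
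orbit by $O(\sqrt h)$.

\emph{Drift along the plateau.}
As long as classes $1,2,3$ stay inside the plateau,
Eqs.~\eqref{eq:plateau}--\eqref{eq:diff} give
\begin{align}
 y_0&=\um+(1-3\hg P_0\ell)^{t-t_0}[y_0(t_0)-\um]+O(\sqrt h),\nonumber\\
 Z&=\ha(3+r)(1-e^{-\gamma t})+o(1),\label{eq:drift}\\
 y_2-y_1&=de^{-\gamma t}+o(1),\qquad y_3-y_2=o(1).\nonumber
\end{align}
The errors are uniform in time.  In particular, the $o(h)$ source in
Eq.~\eqref{eq:diff} is damped at the rate $\gamma=\hg h$.  Apart from the small
transient of $y_0$ and an error $o(1)$, the fields $y_1$ and $y_2$ equal
$Y_1(\gamma t)$ and $Y_2(\gamma t)$, where
\begin{equation}
 Y_1(\tau)=y_\infty+\frac{\ha(3+r)-2d}{3}\,e^{-\tau},\qquad
 Y_2(\tau)=Y_1(\tau)+de^{-\tau}.
\end{equation}
Both functions move monotonically from the interior of the plateau toward
$y_\infty$, defined in Eq.~\eqref{eq:weak}.

If $\ha<\ha_{\mathrm L}$, then $w<y_\infty<1$, and these estimates hold
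forever.  If $\ha>\ha_{\mathrm L}$, then $Y_1$ reaches $w$ at the time $\tau_*$
in Eq.~\eqref{eq:delay}.  Before that time, all four class fields are positive,
and all but a fraction $o(h)$ of the neurons have the sign of their class.  This
proves (i).

\emph{Entry into the ramp.}
Let $\ha>\ha_{\mathrm L}$, and put $d_*=de^{-\tau_*}$ and
$Z_*=\ha(3+r)(1-e^{-\tau_*})$.  Then
\begin{equation}
 \um-Z_*=3w+2d_*,\qquad 0<Z_*<(3+r)/\ell.
 \label{eq:star}
\end{equation}
Fix a small $\epsilon>0$.  Let $t_1$ and $t_2$ be the first times after $t_0$ at
which $y_1\leq w+\epsilon$ and $y_1\leq w-\epsilon$.  The preceding estimates
give $\gamma t_1=\tau_*+O(\epsilon)$.

Consider $t_1\leq t\leq t_2$ with $\gamma(t-t_1)\leq K_0\epsilon$, where $K_0$
is a constant.  Assume inductively that $y_2$ and $y_3$ are within $d_*/2$ of
$w+d_*$, and that $y_1=w+O(\epsilon)$.  Before $t_2$, we have
$0\leq1-\bar x_1\leq\epsilon/w+o(1)$.  Equation~\eqref{eq:y0} and $\ell w>r$
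then give
\begin{equation}
 \um-\epsilon/3\leq y_0\leq\um+o(1).
 \label{eq:y0bound}
\end{equation}
By Eq.~\eqref{eq:Z}, the field $Z$ differs from its expression in
Eq.~\eqref{eq:drift} by $O(K_0\epsilon^2)+o(1)$.  By Eq.~\eqref{eq:diff},
$y_2-y_1\geq de^{-\gamma t}-o(1)$ and $y_3-y_2=o(1)$.  Consequently,
\begin{equation}
 y_1=\frac{y_0-Z-2(y_2-y_1)}3+o(1)\leq Y_1(\gamma t)+O(K_0\epsilon^2)+o(1).
\end{equation}
A single step changes $y_1$ by $O(\epsilon)$, and
$y_2=(y_0-Z-y_1)/2+o(1)=w+d_*+O(\epsilon)$.  These estimates close the
induction.  Since $Y_1'(\tau_*)=y_\infty-w<0$, we can choose $K_0$ large and
then $\epsilon$ small so that $t_2$ lies in this interval.  Hence
$\gamma t_2=\tau_*+O(\epsilon)$.

\emph{Jump to the target.}
Let $y^\dagger$ be any limit point of $y(t_2)$ as $h\to0$.  It satisfies
$y_1^\dagger\leq w-\epsilon$, $y_2^\dagger=y_3^\dagger\in(w,1)$,
$\um-\epsilon/3\leq y_0^\dagger\leq\um$ and $Z=Z_*+O(\epsilon)$.  With
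$x_k=F(y_k)$, the fast map reads
\begin{equation}
 y_0\mapsto y_0+\hg P_0[3x_0+r(x_1+2x_2)],\qquad
 y_2\mapsto y_2+\hg P_0[x_0+r(2x_2-x_1)],
\end{equation}
and $y_1=y_0-Z-2y_2$.  For small $\hg$ and fixed values of the other outputs,
each updated field is increasing in its old value.  Using $|x_k|\leq1$ at the
endpoints shows that the rectangle
\begin{equation}
 |y_0-\uz|\leq r/\ell,\qquad y_2^\dagger\leq y_2\leq1+2/\ell
 \label{eq:rectangle}
\end{equation}
is invariant.  It lies in the interior of some $\mathcal G_{\epsilon'}$, and on
it $y_1\leq y_1^\dagger+\epsilon/3<w$.

The fast map is gradient ascent in $\rho_\parallel$ for
$\sum_kP_k\int_0^{y_k}F(u)\,du$.  The gradient $\sum_kP_k\bm e_kx_k$ is
Lipschitz.  For small $\hg$, each step therefore increases this function by at
least $\hg/2$ times the squared gradient.  Since the orbit is bounded, the
gradient vanishes at every limit point.  This means that
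\begin{equation}
 x_1=x_2=x_3=\vartheta,\qquad x_0=-r\vartheta,\qquad
 y_0=\uz+r\vartheta/\ell
\end{equation}
for some $|\vartheta|\leq1$.

There is only one such point in the rectangle.  If $\vartheta=1$, then
$y_2\leq1$ and $y_1\leq-1-2/\ell$.  This gives $Z\geq(3+r)/\ell$, contrary to
Eq.~\eqref{eq:star}.  Thus $y_2=\uz-\vartheta/\ell>1$, and
\begin{equation}
 y_1\leq\um-Z-2=3w+2d_*-2+O(\epsilon)<-w.
\end{equation}
If $\vartheta=-1$, then $y_1=y_0-Z-2y_2<-1$, where $F>-1$, which is again a
contradiction.  Hence $y_1=-\uz-\vartheta/\ell$, and the definition of $Z$
gives $\vartheta=\ell Z/(3+r)\in(0,1)$.

The fast orbit converges to this point, at which all four classes are strictly
inside descending branches and have the signs of the target.  The possible
points $y^\dagger$ form a compact set.  By Lemma~\ref{lem:noise} and continuity,
the actual fields therefore enter any prescribed neighborhood of the
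corresponding limit within a number of steps that is bounded as $h\to0$.

\emph{Relaxation in the target state.}
Put $\tilde y=y-\uz(1,-1,1,1)$ and $\bm j=\sum_kP_k\bm e_k\tilde y_k$.  On the
descending branches, $\bar x_k=-\ell\tilde y_k+O(\sqrt h)$.
Equations~\eqref{eq:fast} and \eqref{eq:Z} become
\begin{align}
 \bm j(t+1)&=(I-\hg\ell B)\bm j+O(\sqrt h),\nonumber\\
 Z(t+1)&=[1-\gamma(1-\ha\ell)]Z+O(\gamma\sqrt h).
\end{align}
The variables $\bm j$ and $Z$ determine the fields through
\begin{equation}
 \tilde y=\frac{Z}{3+r}(r,-1,-1,-1)+O(|\bm j|).
\end{equation}
Both recursions contract.  Initially $\bm j$ is as small as we wish, and
$|Z|/(3+r)<1/\ell$ with a fixed margin.  All classes therefore remain inside
their descending branches forever.  All but a fraction $o(h)$ of the neurons
have the sign of the target.  Taking $\epsilon$ small compared with $\tau_0$
proves (ii).

\subsection{Convergence to a fixed point}

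In both cases, the class fields stay at a fixed distance from the corners of
$F$ after a time $O(1/\gamma)$.  The increments $\rho(t+1)-\rho(t)$ and
$v(t+1)-v(t)$ obey Eq.~\eqref{eq:linear} with $\Theta=\Xi$.  Outside a set $S$
with $|S|/N=o(h)$, the secant slopes equal $-\ell$ in class $0$ and are
nonpositive in the other classes.  For any vector
$\rho=(\rho_\parallel,\rho_\perp)$,
\begin{equation}
 \rho^\T H\rho\leq-\ell\|1_0\Xi^\T\rho\|^2
 +(\ell+w^{-1})\|1_S\Xi^\T\rho\|^2.
\end{equation}
Completing the square in $\bm e_0\cdot\rho_\parallel$ and using (b) and (c)
gives $\|1_0\Xi^\T\rho\|^2\geq c|\rho_\perp|^2$.  By (d),
\begin{equation}
 \|1_S\Xi^\T\rho\|^2\leq6\frac{|S|}{N}|\rho_\parallel|^2+o(1)|\rho_\perp|^2.
\end{equation}
Thus $H\preceq o(h)I$.  By Lemma~\ref{lem:dissipation}, the squared norm of the
increment decreases by a factor of at most $1-c_0\gamma$ at every step.  The
increments are summable, so the state converges to a fixed point.  The
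potentials are bounded in norm at earlier times, which proves (iii).

\section{Bound at high loading}
\label{app:high}

We prove Proposition~\ref{prop:high}.  Put $\lambda=\lambda_-$,
$\kappa=(s-1)\alpha>1$ and $R=(I-\lambda G)^{-1}$.  Define
$\xi_-=(\xi_1-\xi_\nu)/\sqrt2$ and $m_-(t)=\E[\xi_-x(t)]$, so that
$\E[\xi_-^2]=\lambda$.  We use two properties of the DMFT \cite{CK}:
\begin{equation}
 C\succeq\kappa\lambda^2RQR^\T,\qquad \E[x(t)\phi(u)]=(GC)(t,u).
 \label{eq:properties}
\end{equation}
The first follows from Eq.~\eqref{eq:kernels}, and the second is Gaussian
integration by parts.

We show by induction that, on the times $0,\ldots,T$, we can write
$m_-=C\beta$ with $S_T\equiv\beta^\T C\beta$ finite.  Set $S_{-1}=0$, and let
$\beta$ be the vector obtained for the times up to $T-1$.  For $t\leq T$,
strict causality of $G$ gives $(Gm_-)(t)=\E[x(t)\,\beta\cdot\phi]$.  Therefore
\begin{equation}
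 (R^{-1}m_-)(t)=\E[x(t)(\xi_--\lambda\beta\cdot\phi)].
\end{equation}
The factor in parentheses on the right has second moment
$\lambda+\lambda^2S_{T-1}$.  For any vector $\psi$ on the times $0,\ldots,T$,
the Cauchy--Schwarz inequality and Eq.~\eqref{eq:properties} give
\begin{equation}
 (\psi\cdot m_-)^2\leq(\lambda+\lambda^2S_{T-1})\,\psi^\T RQR^\T\psi
 \leq\frac{\lambda^{-1}+S_{T-1}}{\kappa}\,\psi^\T C\psi.
\end{equation}
Hence $m_-$ lies in the range of $C$, and
$S_T\leq(\lambda^{-1}+S_{T-1})/\kappa$.  It follows that
\begin{equation}
 S_T\leq\frac1{\lambda(\kappa-1)}\qquad\text{for every }T.
 \label{eq:snr}
\end{equation}

The readout of the effective neuron is a fixed function of $s^0$ and of the
input path $\bm\xi\cdot\bm m+\phi$.  Pair each block configuration having
$(\xi_1,\xi_\nu)=(1,-1)$ with the equally probable configuration in which these
two entries are exchanged.  The two input paths are Gaussian, and their means
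differ by $2\sqrt2\,m_-$.  Their total variation distance is therefore
$\operatorname{erf}\sqrt{S_T}$.  The two laws of $s^0$ have distance $M^0$.
Coupling the cue and the input independently bounds the joint distance by
\begin{equation}
 V=M^0+(1-M^0)\operatorname{erf}\sqrt{S_T}.
\end{equation}
The two conditional mean readouts differ by at most $2V$.  The configurations
with $(\xi_1,\xi_\nu)=(1,-1)$ have total probability $(1-b^2)/4$, and
$\xi_1-\xi_\nu=2$ on them.  Thus $M_1-M_\nu\leq(1-b^2)V$, and
Eq.~\eqref{eq:snr} gives Eq.~\eqref{eq:upper}.

\begin{thebibliography}{99}
\bibitem{Hopfield} J. J. Hopfield, Proc. Natl. Acad. Sci. USA \textbf{79},
2554 (1982).
\bibitem{AGS} D. J. Amit, H. Gutfreund, and H. Sompolinsky, Ann. Phys. (N.Y.)
\textbf{173}, 30 (1987).
\bibitem{Toya} K. Toya, K. Fukushima, Y. Kabashima, and M. Okada, J. Phys. A
\textbf{33}, 2725 (2000).
\bibitem{Morita} M. Morita, Neural Netw. \textbf{6}, 115 (1993).
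\bibitem{YMA} S. Yoshizawa, M. Morita, and S. Amari, Neural Netw. \textbf{6},
167 (1993).
\bibitem{SF} M. Shiino and T. Fukai, J. Phys. A \textbf{26}, L831 (1993).
\bibitem{KM} Y. Kabashima and K. Mimura, Dynamical mean field approach to
associative memory model with non-monotonic transfer functions,
arXiv:2510.19146.
\bibitem{CK} A. Callegaris and Y. Kabashima, Dynamical mean-field theory for
associative memory with block-correlated patterns, arXiv:2610.40060.
\bibitem{OD} M. Opper and S. Diederich, Phys. Rev. Lett. \textbf{69}, 1616
(1992).
\bibitem{Baron} J. W. Baron, T. J. Jewell, C. Ryder, and T. Galla, Phys. Rev.
Lett. \textbf{130}, 137401 (2023).
\bibitem{MO} F. Mastrogiuseppe and S. Ostojic, Neuron \textbf{99}, 609 (2018).
\bibitem{Schuessler} F. Schuessler, A. Dubreuil, F. Mastrogiuseppe, S. Ostojic,
and O. Barak, Phys. Rev. Research \textbf{2}, 013111 (2020).
\bibitem{Price} R. Price, IRE Trans. Inf. Theory \textbf{4}, 69 (1958).
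\bibitem{AT} J. R. L. de Almeida and D. J. Thouless, J. Phys. A \textbf{11},
983 (1978).
\bibitem{CMW} M. Celentano, A. Montanari, and Y. Wu, The estimation error of
general first order methods, arXiv:2002.12903.
\bibitem{DLM} R. Dudeja, S. Liu, and J. Ma, Optimality of approximate message
passing algorithms for spiked matrix models with rotationally invariant noise,
arXiv:2405.18081.
\bibitem{Vershynin} R. Vershynin, Introduction to the non-asymptotic analysis
of random matrices, arXiv:1011.3027.
\bibitem{KP} J. Koml\'os and R. Paturi, Neural Netw. \textbf{1}, 239 (1988).
\bibitem{BG} A. Bovier and V. Gayrard, Probab. Theory Relat. Fields
\textbf{107}, 61 (1997).
\end{thebibliography}

\end{document}
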